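\documentclass[oneside]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\dd}{\mathbf d}
\newcommand{\Perf}{\operatorname{Perf}}
\newcommand{\Mat}{\operatorname{Mat}}

\begin{document}

\title[Quantum periods and cyclic homology]{Quantum periods, cyclic homology and mirror symmetry in all dimensions}
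\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We identify Barannikov's semi-infinite Hodge structure of a non-commutative deformation of a smooth projective variety with the negative cyclic homology of the deformed category, compatibly with Gauss--Manin connections. Together with a theorem of Ganatra and Sheridan, this proves Barannikov's mirror conjecture for every homological mirror pair: quantum periods give the whole big quantum cohomology. The result is unconditional for all smooth Batyrev pairs of dimension at least three defined by reflexive simplices, and it includes the classes which do not come from the toric variety.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this paper is the mirror identity for quantum periods.

Barannikov \cite{B1} attached a semi-infinite subspace $L(\phi)$ to every point $\phi$ of the moduli space $\cM$ of non-commutative deformations of a complex manifold $X$. If $X$ is a Calabi--Yau manifold near a maximally unipotent cusp, the normalized periods of these subspaces satisfy equations
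\begin{equation}\label{PF}
\frac{\partial^2\Psi^W}{\partial t_W^a\partial t_W^b}=\hbar^{-1}\sum_cA_{ab}^c(t_W)\frac{\partial\Psi^W}{\partial t_W^c}.
\end{equation}
He conjectured (\cite{B1}, \S6.4) that
\begin{equation}\label{CA}
A_{ab}^c=C_{ab}^c,
\end{equation}
where $C_{ab}^c$ are the structure constants of the big quantum cohomology of the mirror manifold $Y$. His theorem (\cite{B1}, \cite{B2}) establishes this for projective complete intersections. The proof extends Givental's theorem \cite{Gi} by the reconstruction theorem of \cite{KM}, a method which needs the relevant classes to be generated by divisors. Iritani's theorem on toric Calabi--Yau hypersurfaces \cite{I} likewise concerns the classes which come from the ambient space.

We prove (\ref{CA}) on the whole of $H^*(Y)$, in every dimension, whenever the relative Fukaya category of $Y$ is equivalent to the derived category of $X$, possibly twisted by a Brauer class (Theorem \ref{main}). By the known cases of homological mirror symmetry, (\ref{CA}) then holds unconditionally for all smooth Batyrev pairs of dimension at least three given by reflexive simplices, and for the pairs of \cite{GH2} (Theorem \ref{batyrev}). This covers non-toric divisors and odd classes, with any number of insertions. We do not obtain (\ref{CA}) unconditionally for all Batyrev--Borisov pairs; for these it is reduced to homological mirror symmetry.

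The closest earlier work is that of Ganatra, Perutz and Sheridan \cite{GPS} and of Ganatra and Sheridan \cite{GS}. They show that homological mirror symmetry identifies the \emph{small} quantum connection with the ordinary variation of Hodge structure of $X$. This uses a comparison for families of ordinary varieties due to Tu (see \cite{GS}, \S1.5). It is also proved in \cite{GS} that big quantum cohomology can be recovered from the cyclic homology of a versal deformation of the Fukaya category. That theorem and the equivalences of \cite{SS}, \cite{GH1}, \cite{GH2} are all the symplectic geometry that we use.

Our contribution is on the other side of the mirror. For every smooth projective $X$ and every deformation $\cC$ of its derived category, curved and with parameters of any degree, we construct a horizontal isomorphism
\[
HC^-(\cC)\simeq L(\phi)
\]
for a suitable $\phi$ (Theorem \ref{comparison}). Such an identification is asserted without proof in Remarks 4.5 and 6.8 of \cite{B1}. The compatibility of formality with the Gauss--Manin connection was proved for star products on smooth manifolds by Cattaneo, Felder and Willwacher \cite{CFW}. Related results are the formality of the calculus of Hochschild complexes \cite{DTT} and Tu's comparison theorem for matrix factorizations \cite{T}.

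The paper is arranged as follows. In \S\ref{semi} we recall the subspaces $L(\phi)$ in algebraic form. In \S\ref{cyclic} we describe the connection on cyclic homology in a way which is visibly functorial. In \S\ref{poly} we turn solutions of the Maurer--Cartan equation into deformations of the derived category. The comparison theorem is proved in \S\ref{comp}. Its main step is to apply the formality theorem a second time, with the parameter as an additional coordinate. The mirror identity is deduced in \S\ref{mirror}.

\section{Semi-infinite Hodge structures}\label{semi}

\subsection{Conventions}
Let $K$ be a field containing $\C$, and let $X$ be a smooth projective variety of dimension $n$ over $K$. Gradings are cohomological, the Koszul sign rule is understood, and $\deg\hbar=2$. A \emph{base} $R$ is a graded local quotient of $K[[t^1,\dots,t^l]]$, where the variables have arbitrary integer degrees. Its maximal ideal is $\m$. Tensor products with $R$ are completed $\m$-adically, and all completions are taken degree by degree.

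\subsection{The subspaces $L(\phi)$}
Consider the sheaves $\bigoplus\Lambda^pT_X[1-p]$ and $\bigoplus\Omega^p_X[p]$, with the Schouten bracket, the de Rham differential $d$ and the contraction $i$. A \emph{model} $(\g,M)$ for $X$ consists of the global sections of bounded acyclic resolutions of these sheaves which carry the same operations. If $\delta$ is the differential of the resolutions and $\cL_a=[i_a,d]$, then
\[
[\delta,i_a]=i_{\delta a},\qquad [i_a,i_b]=0,\qquad[\cL_a,i_b]=i_{[a,b]}.
\]
Examples are the Thom--Whitney complexes of a finite affine cover and, for $K=\C$, the Dolbeault complexes. Applying the Thom--Whitney construction to the resolutions, and GAGA in the Dolbeault case, one joins any two models by quasi-isomorphisms preserving all operations. So what follows does not depend on the model.

The set $\cM(R)$ consists of the gauge classes $\phi=[\gamma]$ of solutions $\gamma\in(\g\otimes\m)^1$ of $\delta\gamma+\frac12[\gamma,\gamma]=0$. For such $\gamma$ the relations above give
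\begin{equation}\label{conj}
e^{-i_\gamma/\hbar}(\delta+\cL_\gamma+\hbar d)=(\delta+\hbar d)\,e^{-i_\gamma/\hbar}.
\end{equation}
Multiplying $p$-forms by $\hbar^{-p}$ identifies the cohomology of $(M[\hbar^{\pm1}],\delta+\hbar d)$ with
\[
\cH=H^*_{dR}(X/K)[\hbar^{\pm1}].
\]
By definition, $L(\phi)=L(\gamma)$ is the image of
\begin{equation}\label{period}
e^{-i_\gamma/\hbar}:\ H\bigl(M\otimes R[[\hbar]],\ \delta+\cL_\gamma+\hbar d\bigr)\longrightarrow\cH\otimes R .
\end{equation}
This is the subspace of \cite{B1}, Theorem 4.2, up to three changes of notation. Our $i_\gamma$ has the opposite sign. We omit a factor $\hbar^{k/2}$ on $H^k(X)$. Finally, we give $H^q(X,\Lambda^pT_X)$ the degree $p+q-1$ instead of $q-p+1$, which does not change the formal superspace $\cM$.

We include the short proof of the following known fact.

\begin{prop}\label{free}
The source of (\ref{period}) is a free $R[[\hbar]]$-module whose formation commutes with base change, and the map (\ref{period}) is injective.
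\end{prop}
\begin{proof}
By the perturbation lemma the complex is homotopy equivalent to $H(M,\delta)\otimes R[[\hbar]]$ with some differential $d'$, compatibly with base change. Let $R$ be Artinian and invert $\hbar$. Over $K[\hbar^{\pm1}]$ the new complex has rank $\dim H(M,\delta)\cdot\dim R$. By (\ref{conj}) its cohomology has rank $\dim H^*_{dR}(X)\cdot\dim R$. The two ranks are equal, since the Hodge spectral sequence degenerates. Hence $d'=0$, and the cohomology is free and embeds in its localization $\cH\otimes R$. For general $R$ pass to the limit.
\end{proof}

\section{The Gauss--Manin connection on cyclic homology}\label{cyclic}

\subsection{Deformations of categories}
Let $\cC_0$ be a small cohomologically unital $A_\infty$-category over $K$. A \emph{deformation} $\cC$ over $R$ has the same objects and has morphism spaces tensored with $R$. Its operations $m=(m_0,m_1,\dots)$ are $R$-linear and reduce to those of $\cC_0$ modulo $\m$. The curvature $m_0$ may be non-zero, and functors may have a term of arity zero with coefficients in $\m$. No condition on units is imposed.

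Let $CC(\cC)$ be the $\m$-adically completed non-unital Hochschild complex over $R$. It consists of the normalized chains of $\cC$ with strict units adjoined, omitting the chains which consist of an adjoined unit alone. It has the Hochschild differential $b$ and the Connes differential $\mathsf B$, and both commute with the maps induced by functors. For $\cC_0$ the subcomplex of ordinary Hochschild chains is quasi-isomorphic to it. Put
\[
\dd=b+\hbar\mathsf B,\qquad HC^-(\cC)=H(CC(\cC)[[\hbar]],\dd).
\]

A Hochschild cochain $\varphi$ acts on chains by a Lie derivative $\cL_\varphi$, with $b=\cL_m$, and by Getzler's cyclic contraction $I_\varphi$ (\cite{Ge}; see \cite{Sh} for categories). We normalize signs so that, for $\varphi$ of degree zero in the Lie algebra of cochains, Getzler's homotopy formula reads
\begin{equation}\label{cartan}
[\dd,I_\varphi]=\hbar\cL_\varphi+I_{[m,\varphi]}.
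\end{equation}
Let $v$ be a homogeneous $\C$-linear derivation of $R$. Choose bases of the morphism spaces and let $v$ act on coefficients. Getzler's connection on $HC^-(\cC)$ is
\[
\hbar\nabla_v=\hbar v-I_{v(m)}.
\]

\subsection{A functorial description}
The idea of describing this connection by chains which are not linear over the base goes back to Katz and Oda \cite{KO} in the commutative case, and to Goodwillie \cite{Go} and Kaledin \cite{Kal} for cyclic homology. We need the following elementary version.

Adjoin a variable $s$ of degree zero and a variable $\eta$ of degree $-\deg v$ with $\eta^2=0$. Then
\[
\theta=1+s\eta v:\ R\to R[\eta,s]
\]
is a ring homomorphism. Let $\cC^v$ be the base change of $\cC$ along $\theta$. In the chosen bases its operations are $m^v=m+s\eta\,v(m)$. Let $CC(\cC^v)$ be its complex of chains over $R[\eta,s]$. Let $\widetilde{CC}(\cC^v)$ be its complex of chains over the smaller ring $R[\eta]$, with cyclic differential $\widetilde\dd$. There are natural maps
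\[
CC(\cC)\xrightarrow{\ \theta\ }CC(\cC^v)\xleftarrow{\ \pi\ }\widetilde{CC}(\cC^v).
\]

\begin{prop}\label{criterion}
Let $c\in CC(\cC)[[\hbar]]$ be a cycle.

a) There are a cycle $\widetilde c\in\widetilde{CC}(\cC^v)[[\hbar]]$ and a chain $y\in CC(\cC)[[\hbar]]$ such that
\begin{equation}\label{lift}
\pi\widetilde c=\hbar\,\theta(c)-s\eta\,y.
\end{equation}

b) For any such $\widetilde c$ and $y$, the chain $\hbar(\hbar\nabla_vc-y)$ is a boundary.
\end{prop}
\begin{proof}
a) Write $\widetilde\dd=\dd+\cL_{s\eta v(m)}$, where $\dd$ is the differential for the constant family $\cC[\eta,s]$ over $R[\eta]$. The chain $z=\cL_{s\eta v(m)}c$ is divisible by $\eta$ and has total degree one in $s$. It is $\dd$-closed because $\widetilde\dd^2=0$. The cochain $e=s\partial_s$ commutes with $m$, so (\ref{cartan}) gives $\dd I_ez=\hbar z$. Since $\eta^2=0$, the chain $\widetilde c=\hbar c-I_ez$ is $\widetilde\dd$-closed. Its image under $\pi$ has the form (\ref{lift}).

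b) Apply (\ref{cartan}) to the $R[\eta]$-linear cochain $\partial_s$ of $\cC^v$. As $[m^v,\partial_s]=-\eta v(m)$, we get
\[
\widetilde\dd\,I_{\partial_s}\widetilde c=\hbar\cL_{\partial_s}\widetilde c-I_{\eta v(m)}\widetilde c .
\]
Apply $\pi$ and put $s=0$. Since $\pi\cL_{\partial_s}=\partial_s\pi$, the right side becomes $\hbar\eta(\hbar vc-y-I_{v(m)}c)$.
\end{proof}

\begin{cor}\label{functorial}
Let $F:\cC\to\cD$ be a functor over $R$. If $HC^-(\cC)$ and $HC^-(\cD)$ have no $\hbar$-torsion, the map induced by $F$ commutes with $\hbar\nabla_v$.
\end{cor}
\begin{proof}
The base change of $F$ acts on both $CC(\cC^v)$ and $\widetilde{CC}(\cC^v)$, and commutes with $\theta$ and $\pi$. So it preserves the relation (\ref{lift}).
\end{proof}

\subsection{Morita equivalences}
Call a functor a \emph{Morita equivalence} if it is cohomologically fully faithful and its image split-generates. The next statement is standard.

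\begin{prop}\label{transfer}
Let $F_0:\cC_0\to\cD_0$ be a Morita equivalence. Given a deformation of one of the two categories over $R$, there are a deformation of the other and a functor $F:\cC\to\cD$ lifting $F_0$. It induces an isomorphism on $HC^-$.
\end{prop}
\begin{proof}
By Morita invariance, the maps of Hochschild cochains
\[
C^*(\cC_0,\cC_0)\longrightarrow C^*(\cC_0,F_0^*\cD_0)\longleftarrow C^*(\cD_0,\cD_0)
\]
are quasi-isomorphisms. Suppose that the unknown operations and the functor have been found modulo $\m^k$, and lift them arbitrarily modulo $\m^{k+1}$. The errors in the $A_\infty$-relation and in the functor relation form a cocycle, with coefficients in $\m^k/\m^{k+1}$, in the cone of the map which starts at the unknown side. Changing the lifts adds an arbitrary coboundary. The cone is acyclic, so the errors can be removed.

The map induced by $F$ on chains is a quasi-isomorphism modulo $(\m,\hbar)$. By completeness it is a quasi-isomorphism.
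\end{proof}

\section{From polyvector fields to categories}\label{poly}

\subsection{Local formality}\label{local}
For the algebra $\C[[x]]=\C[[x_1,\dots,x_n]]$, let $T_{\rm poly}$ and $D_{\rm poly}$ be the dg Lie algebras of polyvector fields and of normalized polydifferential operators. Let $\overline C$ be the normalized Hochschild chains and $\Omega$ the forms, with $p$-forms in degree $-p$. We use Kontsevich's $L_\infty$-morphism $\cU:T_{\rm poly}\to D_{\rm poly}$ \cite{K} and Shoikhet's morphism $\cV:\overline C\to\Omega$ of $L_\infty$-modules over $T_{\rm poly}$ \cite{Sho}. They have the following properties. Property (F3) is Willwacher's theorem \cite{W}; for the others see \cite{K}, \cite{Sho}, \cite{D}.
\begin{itemize}
\item[(F1)] $\cU_1$ and $\cV_0$ are the Hochschild--Kostant--Rosenberg (HKR) maps.
\item[(F2)] $\cU$ and $\cV$ are $GL_n$-equivariant. For $k\ge2$, $\cU_k$ vanishes if all its arguments are vector fields, or if one of them is a linear vector field. For $k\geq1$, $\cV_k$ vanishes if one of its arguments is a linear vector field.
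\item[(F3)] $\cV$ intertwines $\mathsf B$ with the de Rham differential.
\item[(F4)] $\cU_k$ and $\cV_k$ are sums over graphs, with weights independent of $n$. An edge with index $j$ applies $\partial/\partial x_j$ to its target. At its source it either takes a $j$-th component of a polyvector field or, in the case of $\cV$, produces a factor $dx_j$.
\end{itemize}

Let $(S,d_S)$ be a commutative dg algebra, complete with respect to a dg ideal $\mathfrak n$. Let $\Gamma\in\mathfrak n\widehat\otimes T_{\rm poly}$ be a Maurer--Cartan element, and let $\alpha\in\Mat_r(\mathfrak n[[x]])$ have degree one. If $\mu$ is the product, then
\[
d_S+\mu+\sum_{k\ge1}\tfrac1{k!}\,\cU_k(\Gamma,\dots,\Gamma)
\]
is a curved $A_\infty$-structure on $S[[x]]$. Tensor it with $\Mat_r(\C)$, and twist it by inserting $\alpha$ among the arguments in all possible ways. Call the result $\cB(\Gamma,\alpha)$.

For a chain $c$ of $\cB(\Gamma,\alpha)$, taken over any subring of closed elements of $S$, put
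\begin{equation}\label{chi}
\chi(c)=\sum_{k\geq0}\tfrac1{k!}\,\cV_k\bigl(\Gamma,\dots,\Gamma;\operatorname{tr}(c^\alpha)\bigr)\in S\widehat\otimes\Omega .
\end{equation}
Here $c$ is first projected to the chains over $S$. Then $c^\alpha$ is obtained by inserting any number of copies of $\alpha$ after each entry. This is the map induced by the functor with components $(\alpha,\mathrm{id})$ from the twisted algebra to the untwisted one. Finally $\operatorname{tr}$ is the usual trace map to the normalized chains of $S[[x]]$, the adjoined unit being sent to the identity matrix. Each of these steps commutes with $b$ and $\mathsf B$. So by (F3)
\begin{equation}\label{chain}
\chi\circ\dd=(d_S+\cL_\Gamma+\hbar d)\circ\chi .
\end{equation}
The whole construction is natural in $S$.

\subsection{Jets}
We globalize by formal geometry, as in \cite{K}, \cite{D}; for jets of Azumaya algebras compare \cite{BGNT}.

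Let $\beta$ be the Brauer class of an Azumaya algebra on $X$, for instance $\beta=0$. Embed $X$ in $\mathbb P^N$ and choose a non-zero $\beta$-twisted vector bundle $E'$. Then $E=\bigoplus_{j=0}^NE'(-j)$ is a compact generator of the derived category of twisted sheaves on $X$, and on every open subset. Put $\cE=\mathcal End(E)$ and $r=\operatorname{rk}E$.

Let $p:\widetilde X\to X$ be a Jouanolou torsor, that is, an affine variety which is a torsor under a vector bundle on $X$. For a vector bundle $F$ let $JF$ be its bundle of infinite jets, with the canonical flat connection. Form the de Rham complex
\[
\cJ(F)(U)=\Omega^*(p^{-1}U,\,p^*JF),\qquad U\subset X .
\]
For affine $U$, taking jets is a quasi-isomorphism $F(U)\to\cJ(F)(U)$. This follows from the Poincar\'e lemma along the fibres of $p$ and the formal Poincar\'e lemma. The terms of $\cJ(F)$ are acyclic, since $\widetilde X$ is affine. Hence $\cJ$, applied to polyvector fields and forms, gives a model $(\g,M)$ for $X$. We use this model from now on. Likewise the dg algebra $\cB=\cJ(\cE)(X)$ computes $R\operatorname{End}(E)$, so there is a Morita equivalence $\cB\to\Perf(X,\beta)$.

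Since $\widetilde X$ is affine, lifting order by order gives isomorphisms of algebras
\[
p^*J\cO\simeq\widehat{\operatorname{Sym}}(p^*\Omega^1_X),\qquad p^*J\cE\simeq p^*J\cO\otimes p^*\cE .
\]
Let $P\to\widetilde X$ be the torsor of trivializations of $p^*T_X$ and $p^*\cE$, with group $G=GL_n\times PGL_r$. On $P$ the two jet algebras become $\cO_P[[x]]$ and $\Mat_r(\cO_P[[x]])$. Their flat connections become
\[
d_P+\omega,\qquad d_P+\omega+[\alpha,\cdot\,].
\]
Here $\omega$ is an invariant $1$-form with values in formal vector fields, and $\alpha$ is an invariant $1$-form with values in $\mathfrak{sl}_r[[x]]$. Contraction with an element of $\operatorname{Lie}G$ turns $\omega$ into a linear vector field and $\alpha$ into a constant matrix. The spaces $\g$, $M$, $\cB$ consist of the \emph{basic} forms on $P$ with values in $T_{\rm poly}$, $\Omega$, $\Mat_r(\C[[x]])$ respectively. Basic means invariant and killed by these contractions.

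Given a Maurer--Cartan element $\gamma\in\g\otimes\m$, we apply \S\ref{local} to $\alpha$ and
\[
S=\Omega^*(P/K)\otimes R,\qquad\Gamma=\omega+\gamma .
\]
The ideal $\mathfrak n$ is generated by $\m$ and the forms of positive degree.

\begin{prop}\label{basic}
The operations of $\cB(\Gamma,\alpha)$ preserve $\cB\otimes R$ and define a deformation $\cB_\gamma$ of $\cB$. The map $\chi$ sends $CC(\cB_\gamma)$ to $M\otimes R$.
\end{prop}
\begin{proof}
By flatness, the terms $d_S+\omega+\mu$, twisted by $\alpha$, give the differential and the product of $\cB$, with no curvature. The other terms come from
\[
\varphi=\sum_k\tfrac1{k!}\,\cU_k(\Gamma,\dots,\Gamma)-\omega .
\]
By (F2), $\varphi$ is basic and vanishes modulo $\m$. Contracting an inserted $\alpha$ puts a constant into an argument of $\varphi$. This gives zero because $\varphi$ is normalized. In the same way, contracting a copy of $\Gamma$ in (\ref{chi}) gives zero by (F2), and contracting a copy of $\alpha$ gives a degenerate chain. Invariance follows from (F2) and the invariance of the trace.
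\end{proof}

The correspondence $\gamma\mapsto\cB_\gamma$ is induced by an $L_\infty$-morphism
\[
\Phi:\g\to C^*(\cB,\cB)[1].
\]
It is $\cU$ twisted by $\omega$, followed by the extension to matrices and the insertion of $\alpha$. The last two operations preserve the Gerstenhaber bracket.

\begin{prop}\label{qis}
The linear term $\Phi_1$ is a quasi-isomorphism. For $\gamma=0$, so is $\chi:(CC(\cB),b)\to(M,\delta)$.
\end{prop}
\begin{proof}
We may use ordinary Hochschild chains. Denote sections over $U\subset X$ by a subscript. The formulas are local, so they define maps, compatible with restriction,
\begin{equation}\label{loc}
\g_U[-1]\to C^*(\cB_U,\cB_U)\to C^*(\cB,\cB_U),\qquad
C_*(\cB,\cB_U)\to C_*(\cB_U,\cB_U)\to M_U .
\end{equation}
For a finite affine cover, $\g$, $M$ and the bimodule $\cB$ are quasi-isomorphic to their \v Cech complexes. It therefore suffices to show that the two compositions in (\ref{loc}) are quasi-isomorphisms for affine $U$.

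Restriction of modules from $\cB_U$ to $\cB$ corresponds to the direct image from $U$ to $X$, which is fully faithful. Thus $\cB_U\otimes^L_{\cB}\cB_U\simeq\cB_U$. It follows that the two maps in (\ref{loc}) between Hochschild complexes are quasi-isomorphisms.

Put $Z=\cO(U)$ and $\cA=\cJ(\cO)(U)$. The maps $Z\to\cA$ and $\cE(U)\to\cB_U$ are quasi-isomorphisms. The inclusion of scalars $Z\to\cB_U$ and the trace $\cB_U\to\cA$ give maps
\begin{equation}\label{scalars}
HH_*(Z)\to HH_*(\cB_U),\qquad HH^*(\cB_U)\to HH^*(Z,\cA)=HH^*(Z).
\end{equation}
These are isomorphisms. Indeed, they commute with \'etale base change, and for a matrix algebra they are $r$ times the Morita isomorphisms.

The cohomology $\Omega^*(U)$ of $M_U$ lies in form degree zero on $\widetilde X$. So the class of a cycle is determined by its component of that degree. To this component $\omega$ and $\alpha$ do not contribute. By (F1), the composition of the first map (\ref{scalars}) with $\chi$ is $r$ times the HKR isomorphism.

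For cochains, let $\cA\to\cA^0$ be the projection to form degree zero. The induced map $HH^*(Z,\cA)\to HH^*(Z,\cA^0)$ is the inclusion $\Lambda^*T(U)\to\Lambda^*T(U)\otimes_Z\cA^0$. So again it is enough to compute in form degree zero. There the composition of $\Phi_1$ with the second map (\ref{scalars}) is $r$ times the HKR isomorphism.
\end{proof}

\section{The comparison theorem}\label{comp}

By (\ref{chain}), Propositions \ref{free} and \ref{qis}, and completeness, we have an isomorphism of free $R[[\hbar]]$-modules
\begin{equation}\label{iso}
e^{-i_\gamma/\hbar}\chi:\ HC^-(\cB_\gamma)\xrightarrow{\ \sim\ }L(\gamma).
\end{equation}

\begin{prop}\label{horizontal}
a) For a $K$-linear derivation $v$ of $R$, the map (\ref{iso}) takes $\hbar\nabla_v$ to the operator $\hbar v$ on $\cH\otimes R$.

b) For $R=K$ and a $\C$-linear derivation $v$ of $K$, it takes $\hbar\nabla_v$ to $\hbar$ times the Gauss--Manin connection of $H^*_{dR}(X/K)$ along $v$.
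\end{prop}
\begin{proof}
First extend $v$ to $S$. In case a) let it act on the factor $R$. In case b) lift it to $\widetilde X$, and then $G$-invariantly to $P$; both lifts exist because $\widetilde X$ is smooth and affine. Let the lift act on $\Omega^*(P/K)$ by the Lie derivative. In both cases $v$ commutes with $d_S$, with $G$ and with the contractions by $\operatorname{Lie}G(\C)$. By naturality, the homomorphism $\theta=1+s\eta v:S\to S[\eta,s]$ identifies $(\cB_\gamma)^v$ with the basic part of $\cB(\theta\Gamma,\theta\alpha)$.

Now regard $s$ as a coordinate $x_{n+1}$. Then $\theta\Gamma=\Gamma+s\eta\,v\Gamma$ is a Maurer--Cartan element in $n+1$ variables with coefficients in $S[\eta]$, where we add $\eta$ to $\mathfrak n$. It has no component along $\partial_s$. By (F4), the construction of \S\ref{local} in $n+1$ variables produces the same $A_\infty$-algebra. It also produces a chain map
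\[
\widetilde\chi:\ \widetilde{CC}\bigl((\cB_\gamma)^v\bigr)[[\hbar]]\to M\otimes R[\eta][[s,\hbar]][ds].
\]
Its values are basic by the proof of Proposition \ref{basic}. By (F4) again, its restriction to $ds=0$ is $\pi$ followed by the map (\ref{chi}) for $(\theta\Gamma,\theta\alpha)$ in $n$ variables. The de Rham differential in $n+1$ variables is $d+ds\,\partial_s$. So the differential on the target is
\[
(d_S+\cL_{\theta\Gamma}+\hbar d)+ds\,(\hbar\partial_s-\eta\,i_{v\Gamma}),
\]
where $d$ and $\cL$ refer to $x_1,\dots,x_n$ only.

Take a cycle $c$ of $\cB_\gamma$, and choose $\widetilde c$ and $y$ by Proposition \ref{criterion}. Then
\[
\widetilde\chi(\widetilde c)=\hbar\,\theta(\chi c)-s\eta\,\chi y+ds\cdot\sigma
\]
for some $\sigma$. This element is closed. Take the coefficient of $ds$ in its differential and put $s=0$. We find that
\[
\hbar\eta\,(\hbar v\chi c-\chi y-i_{v\Gamma}\chi c)
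\]
is the boundary of $\sigma|_{s=0}$. There is no $\hbar$-torsion in cohomology, and so $y$ represents $\hbar\nabla_v[c]$. Therefore
\begin{equation}\label{key}
\chi(\hbar\nabla_v[c])=[(\hbar v-i_{v\Gamma})\chi c].
\end{equation}

In case a) we have $v\Gamma=v\gamma$, and $e^{-i_\gamma/\hbar}(\hbar v-i_{v\gamma})=\hbar v\,e^{-i_\gamma/\hbar}$. This proves a).

In case b) we have $\Gamma=\omega$. Let $\epsilon$ be $e^{-i_\omega/\hbar}$ followed by restriction to $x=0$, $dx=0$. Linear vector fields vanish at $x=0$, so $\epsilon$ preserves basic forms. By (\ref{conj}), applied to $\omega$, it is a chain map
\[
\epsilon:(M[\hbar^{\pm1}],\delta+\hbar d)\to\Omega^*(\widetilde X/K)[\hbar^{\pm1}].
\]
It is multiplicative and sends the jet of a local function $f$ to $p^*f$. Hence it sends the jet of a local $k$-form $\varphi$ to $\hbar^{-k}p^*\varphi$. Thus it induces the identification with $\cH$ used in \S\ref{semi}, followed by the isomorphism $p^*$. Finally $\epsilon(\hbar v-i_{v\omega})=\hbar v\,\epsilon$, and the Lie derivative along a lift of $v$ computes the Gauss--Manin connection of $\widetilde X$ \cite{KO}. Together with (\ref{key}) this proves b).
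\end{proof}

\begin{thm}\label{comparison}
Let $\cC_0$ be an $A_\infty$-category with an equivalence $\Perf\cC_0\simeq\Perf(X,\beta)$. There is a graded $K[[\hbar]]$-linear isomorphism $\tau_0:HC^-(\cC_0)\to L(0)$ with the following properties.

a) It intertwines Getzler's connection and the Gauss--Manin connection along all $\C$-linear derivations of $K$.

b) For every deformation $\cC$ of $\cC_0$ over a base $R$ there are $\phi\in\cM(R)$ and a graded $R[[\hbar]]$-linear isomorphism
\[
\tau:HC^-(\cC)\xrightarrow{\ \sim\ }L(\phi)\subset\cH\otimes R
\]
which reduces to $\tau_0$ and satisfies $\tau\circ\hbar\nabla_v=\hbar v\circ\tau$ for all $K$-linear derivations $v$ of $R$. Every $\phi\in\cM(R)$ occurs in this way.
\end{thm}
\begin{proof}
Fix Morita equivalences $\cC_0\to\Perf(X,\beta)\leftarrow\cB$. Applying Proposition \ref{transfer} twice, lift them to $\cC\to\cD\leftarrow\cB'$. Since $\Phi$ is a quasi-isomorphism, $\cB'$ is gauge equivalent to some $\cB_\gamma$. A gauge equivalence is an $A_\infty$-isomorphism which is the identity modulo $\m$. All these functors induce isomorphisms on $HC^-$. Let $\tau$ be their composition with (\ref{iso}), and put $\phi=[\gamma]$.

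The reduction $\tau_0$ of $\tau$ does not depend on $\cC$. All the modules involved are free, so horizontality follows from Corollary \ref{functorial} and Proposition \ref{horizontal}. For the last assertion, start from $\cB_\gamma$ and apply Proposition \ref{transfer} in the other direction.
\end{proof}

\begin{cor}
Let $X$ and $X'$ be complex projective Calabi--Yau manifolds with $\Perf(X,\beta)\simeq\Perf(X',\beta')$. There are isomorphisms $\cM\simeq\cM'$ and $\cH\simeq\cH'$ which match the families of semi-infinite subspaces.
\end{cor}
\begin{proof}
By \cite{BK}, $\cM$ is represented by a power series algebra $R$, and so is $\cM'$. For the universal $\phi\in\cM(R)$ the theorem gives $\phi'\in\cM'(R)$ and a horizontal isomorphism $L(\phi)\simeq L(\phi')$. Being horizontal, it is induced by a constant isomorphism $\cH\simeq\cH'$. This preserves the lowest degree part of $L(0)$, which is spanned by the volume form. On either side the symbol of the connection, applied to the volume form, identifies the tangent space of the moduli space with $\hbar^{-1}L(0)/L(0)$. Hence $\phi':\cM\to\cM'$ is an isomorphism.
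\end{proof}

\section{Quantum periods and rational Gromov--Witten invariants}\label{mirror}

\subsection{Periods at a cusp}
Let $K=\Lambda$ be the Novikov field of series $\sum c_jT^{\lambda_j}$ with $c_j\in\C$ and real $\lambda_j\to+\infty$. Put $\partial=T\,d/dT$. A family over a punctured disc, expanded at the centre, gives a variety over $\Lambda$. The field $\Lambda$ is abstractly isomorphic to $\C$, so the results of \cite{B1}, \S6 apply to a Calabi--Yau variety $X$ over it.

Let $H^{\rm nil}\subset H^*_{dR}(X/\Lambda)$ be the union of the kernels of the powers of $\nabla_\partial$. We say that the monodromy is \emph{unipotent} if $H^{\rm nil}\otimes_\C\Lambda=H^*_{dR}(X/\Lambda)$. If $\nabla_\partial=\partial+N$ in some basis, with $N$ constant and nilpotent, then $H^{\rm nil}$ is the complex span of this basis, because $\lambda+N$ is invertible for $\lambda\ne0$.

In the unipotent case the \emph{limiting weight filtration} $W$ is the weight filtration of $\nabla_\partial|_{H^{\rm nil}}$, centred at zero and extended over $\Lambda$. It induces a filtration on each graded piece $\cH^j=\bigoplus_kH^k_{dR}(X)\,\hbar^{(j-k)/2}$, where $k\equiv j\bmod2$. In our notation the subspace $L_W$ of \cite{B1}, \S6.3 is
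\[
L_W=\bigoplus_jW_{<-j}\cH^j .
\]

Suppose that $\cH=L(0)\oplus L_W$, and choose a volume form $\Omega_0$. The quantum period $\Psi^W(\phi)$ is the unique element of
\[
L(\phi)\cap(\hbar^{-n}\Omega_0+L_W\otimes R).
\]
The class of $\Psi^W-\hbar^{-n}\Omega_0$ in $L_W/\hbar^{-1}L_W=\operatorname{Gr}W$ identifies $\cM$ with the formal neighbourhood of zero in $\operatorname{Gr}W$. In linear coordinates $t_W$ on this space the equation (\ref{PF}) holds (\cite{B1}, \S6.3 and Proposition 6.5). It defines series $A_{ab}^c(t_W)\in\Lambda[[t_W]]$.

\subsection{The Fukaya category}
Let $Y$ be a connected complex projective manifold of dimension $n$ with trivial canonical bundle. Let $D\subset Y$ be a simple normal crossings divisor supporting a K\"ahler class $\kappa$, with the auxiliary data of \cite{GS}, \S1.1. Choose a homogeneous basis $e_a$ of $H^*(Y,\mathbb Q)$. Put $R=\Lambda[[t]]$, with $\deg t^a=2-\deg e_a$. The big quantum product is
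\[
e_a\star e_b=\sum_cC_{ab}^c(t)\,e_c,
\]
where a curve of area $\lambda$ is counted with weight $T^\lambda$. By the divisor equation, the variables of degree zero separate curve classes of equal area, up to torsion.

Let $\cF$ be the $\mathbb Z$-graded relative Fukaya category of $(Y,D)$ over $\Lambda$, with bounding cochains. Let $\cF^{\rm big}$ be its bulk deformation over $R$ (\cite{GS}, \S\S1.2, 1.3). It is a deformation in the sense of \S\ref{cyclic}.

\begin{thm}[Ganatra--Sheridan \cite{GS}, Theorems 1.16 and 1.17]\label{GS}
If $\cF$ is non-zero and homologically smooth, there is an $R[[\hbar]]$-linear isomorphism $HC^-(\cF^{\rm big})\to H^*(Y,R)[[\hbar]]$ of degree $n$ which takes Getzler's connection to
\[
\nabla_{\partial/\partial t^a}=\frac{\partial}{\partial t^a}-\hbar^{-1}e_a\star,\qquad\nabla_\partial=\partial-\hbar^{-1}\kappa\star .
\]
\end{thm}

\subsection{The mirror identity}

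\begin{thm}\label{main}
Let $X$ be a smooth connected projective variety of dimension $n$ over $\Lambda$ with trivial canonical bundle. Suppose that $\Perf\cF\simeq\Perf(X,\beta)$ for some $\beta$. Then the monodromy of $X$ is unipotent and $\cH=L(0)\oplus L_W$. Moreover, for a suitable volume form $\Omega_0$ and a suitable linear isomorphism $H^*(Y,\C)\simeq\operatorname{Gr}^WH^{\rm nil}$, the identity
\[
A_{ab}^c(t_W)=C_{ab}^c(t_W)
\]
holds for all $a,b,c$, as an identity of series in all the variables.
\end{thm}
\begin{proof}
Smoothness is Morita invariant, so Theorem \ref{GS} applies. Combining it with Theorem \ref{comparison} for $\cC=\cF^{\rm big}$, we get $\phi\in\cM(R)$ and an isomorphism
\[
\tau:H^*(Y,R)[[\hbar]]\xrightarrow{\ \sim\ }L(\phi)
\]
of degree $-n$, horizontal along all $\partial_a=\partial/\partial t^a$. Use its reduction $\tau_0$ to identify $\cH$ with $H[\hbar^{\pm1}]$, where $H=H^*(Y,\Lambda)$. Then $L(0)=H[\hbar]$, and the Gauss--Manin connection of $X$ is $\partial-\hbar^{-1}\kappa\star_{t=0}$. The element $1$ spans the part of $L(0)$ of degree $-n$. So it equals $\hbar^{-n}\Omega_0$ for a volume form $\Omega_0$.

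We first find $L_W$; this step is as in \cite{GPS}. Write $\kappa\star_{t=0}=Q_0+\sum_{\lambda>0}T^\lambda Q_\lambda$, where $Q_0$ is the cup product with $\kappa$. Each $Q_\lambda$ raises degree by two. Put $\Theta_0=1$ and solve recursively
\[
(\lambda-\hbar^{-1}\operatorname{ad}Q_0)\,\Theta_\lambda=\hbar^{-1}\sum_{0<\lambda'\le\lambda}Q_{\lambda'}\Theta_{\lambda-\lambda'}\qquad(\lambda>0).
\]
This is possible because $\operatorname{ad}Q_0$ is nilpotent. The operator $\Theta=\sum T^\lambda\Theta_\lambda$ has degree zero, lies in $1+\hbar^{-1}\operatorname{End}(H)[\hbar^{-1}]$, and satisfies
\[
\nabla_\partial\circ\Theta=\Theta\circ(\partial-\hbar^{-1}Q_0).
\]
So the monodromy is unipotent, and $W$ is the image under $\Theta$ of the weight filtration of $Q_0$. By the hard Lefschetz theorem, the latter gives $H^k(Y)$ the weight $n-k$. The space $H^k(Y)\hbar^l$ lies in $\cH^j$ for $j=k+2l-n$, and $n-k<-j$ if and only if $l<0$. Therefore
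\[
L_W=\Theta(\hbar^{-1}H[\hbar^{-1}])=\hbar^{-1}H[\hbar^{-1}].
\]
This subspace is complementary to $L(0)$. Also, the classes of $\hbar^{-1}e_a$ in $L_W/\hbar^{-1}L_W$ form a basis of $\operatorname{Gr}^WH^{\rm nil}$.

Next we find the period. Horizontality means that
\[
\partial_a\tau(e)=-\hbar^{-1}\tau(e_a\star e)\qquad(e\in H).
\]
Since $\tau$ is the identity at $t=0$, induction on the order in $t$ gives $\tau(e)\in e+L_W\otimes R$. In particular $\tau(1)=\Psi^W(\phi)$. Differentiating, we obtain
\begin{equation}\label{J}
\partial_a\Psi^W(\phi)=-\hbar^{-1}\tau(e_a),\qquad
\partial_a\partial_b\Psi^W(\phi)=-\hbar^{-1}\sum_cC_{ab}^c(t)\,\partial_c\Psi^W(\phi).
\end{equation}
The first equation gives
\[
\Psi^W(\phi)\equiv1-\hbar^{-1}\sum_at^ae_a\pmod{\hbar^{-1}L_W\otimes R}.
\]
Hence $\phi$ is an isomorphism from the formal spectrum of $R$ to $\cM$, and the $t^a$ are linear coordinates on $\operatorname{Gr}W$.

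It remains to remove the sign in (\ref{J}). Put $t_W^a=(\sqrt{-1})^{\deg t^a}t^a$. The series $C_{ab}^c$ is homogeneous of degree $2+\deg t^c-\deg t^a-\deg t^b$. So in the coordinates $t_W$ the second equation (\ref{J}) becomes (\ref{PF}), with $A_{ab}^c(t_W)=C_{ab}^c(t_W)$.
\end{proof}

\begin{rem}
The metrics agree as well. The Poincar\'e pairing is horizontal, so $W$ is isotropic and $\cM$ has the flat metric $g$ of \cite{B1}, \S6.4. This metric is constant, homogeneous and invariant. Thus $g(e,e')=g(1,e\star e')$, and $g(1,\cdot)$ is a non-zero multiple of $\int_Y$. So the two Frobenius manifolds are isomorphic, up to a scalar factor in the metric.
\end{rem}

\subsection{Batyrev mirror pairs}
Let $\Delta$ and $\Delta^*$ be polar reflexive polytopes of dimension $n+1\geq4$. By a \emph{resolution} of one of them we mean a projective simplicial refinement of the fan over its faces with two properties. Its rays pass through lattice points of the boundary, and every cone which does not meet the interior of a facet is unimodular. Resolutions always exist for $n=3$.

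Let $\Xi$ be the set of lattice points of $\Delta^*$ on faces of codimension at least two. Choose a resolution of $\Delta^*$ with set of rays $\Xi$, and let $\kappa\in\mathbb R_{>0}^\Xi$ define an ample divisor on its toric variety. This is the MPCS condition of \cite{GH1}, \cite{GH2}. Let $Y$ be a general anticanonical hypersurface in this toric variety.

Choose also a resolution of $\Delta$. For $b\in\Lambda^\Xi$ with $\operatorname{val}b_\xi=\kappa_\xi$, let $X_b$ be the closure of
\[
\Bigl\{z:\ \sum_{\xi\in\Xi}b_\xi z^\xi=1\Bigr\}
\]
in the corresponding toric variety over $\Lambda$. Every initial form of this equation, on every face, has affinely independent exponents. So the equation is non-degenerate and $X_b$ is a smooth Calabi--Yau variety.

\begin{thm}\label{batyrev}
Assume one of the following:

a) $\Delta$ is a simplex;

b) the fan over the faces of $\Delta$ is smooth, and the connectedness condition of \cite{GH2}, \S1.2 holds.

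\noindent Then there is $b$ with $\operatorname{val}b_\xi=\kappa_\xi$ such that the conclusions of Theorem \ref{main} hold for $Y$ and $X_b$. In particular the quantum periods of $X_b$ give the big quantum product on all of $H^*(Y)$.
\end{thm}
\begin{proof}
Gromov--Witten invariants are unchanged by deformation. So we may take for $Y$ the hypersurface used in the papers cited below, with $D$ its toric boundary. The assumptions on the Fukaya category made in these papers are established in \cite{GS} (see its introduction).

In case b), Theorem B of \cite{GH2} gives $b$ and an equivalence $\Perf\cF\simeq\Perf X_b$.

In case a), Theorem C of \cite{GH1}, which refines \cite{SS}, gives $b$ and an equivalence $\Perf\cF\simeq\Perf\mathcal X_b$. Here $\mathcal X_b$ is defined by the same equation in the smooth toric stack of the fan over the faces of $\Delta$. Let $\mathbb P$ be the coarse space of this stack. The chosen resolution is a projective crepant toric morphism to $\mathbb P$. By the toric minimal model program it is a composition of flops and crepant divisorial contractions over $\mathbb P$. By Kawamata's theorem (\cite{Kaw}, Theorem 4.2), each of them induces an equivalence between the derived categories of the associated smooth stacks.

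These equivalences are given by pull-back and push-forward over $\mathbb P$, so they are $\Perf(\mathbb P)$-linear. Both $\mathcal X_b$ and $X_b$ are preimages of the same Cartier divisor in $\mathbb P$. Base change to this divisor gives $\Perf\mathcal X_b\simeq\Perf X_b$ (compare \cite{FK}).

In both cases Theorem \ref{main} applies.
\end{proof}

\begin{rem}
Here are two examples of case a) which lie outside the range of reconstruction from toric divisors.

The threefold of degree $9$ in $\mathbb P(1,1,1,3,3)$ is resolved by three exceptional planes, and only their sum is a toric divisor. The theorem covers the Gromov--Witten invariants with prescribed degree on each plane.

The fivefold of degree $16$ in $\mathbb P(1,1,1,1,4,4,4)$ is singular along a plane quartic $\Sigma$. Blowing it up gives a Calabi--Yau manifold $Y$ with $H^3(Y)\simeq H^1(\Sigma)$. The Newton polytope is
\[
\{u\in\mathbb R^6_{\ge0}:\ 4(u_1+u_2+u_3)+u_4+u_5+u_6\le16\}.
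\]
It is a Nakajima polytope, so it has a regular unimodular triangulation \cite{DHZ}, and hence a resolution. Invariants with four insertions from $H^3(Y)$ are allowed by the dimension axiom. They do not enter the small quantum product, and $H^3(Y)$ is not generated by divisors. By Theorem \ref{batyrev} they are Taylor coefficients of the series $A_{ab}^c$ of the mirror.
\end{rem}

\begin{rem}
One would like to have Theorem \ref{batyrev} for all smooth Batyrev--Borisov pairs. We have not proved this. Conditions a) and b) are used only to quote an equivalence of categories, so Theorem \ref{main} applies to every further pair for which such an equivalence is established.
\end{rem}

\begin{thebibliography}{BGNT}

\bibitem[B1]{B1} S.~Barannikov, \emph{Quantum periods -- I. Semi-infinite variations of Hodge structures}, Int. Math. Res. Not. (2001), no.~23, 1243--1264; math/0006193.

\bibitem[B2]{B2} S.~Barannikov, \emph{Generalized periods and mirror symmetry in dimensions $n>3$}, math/9903124.

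\bibitem[BK]{BK} S.~Barannikov, M.~Kontsevich, \emph{Frobenius manifolds and formality of Lie algebras of polyvector fields}, Int. Math. Res. Not. (1998), no.~4, 201--215.

\bibitem[BGNT]{BGNT} P.~Bressler, A.~Gorokhovsky, R.~Nest, B.~Tsygan, \emph{Deformations of Azumaya algebras}, Proceedings of the XVIth Latin American Algebra Colloquium, 2007.

\bibitem[CFW]{CFW} A.~Cattaneo, G.~Felder, T.~Willwacher, \emph{The character map in deformation quantization}, Adv. Math. 228 (2011).

\bibitem[DHZ]{DHZ} D.~Dais, C.~Haase, G.~Ziegler, \emph{All toric local complete intersection singularities admit projective crepant resolutions}, Tohoku Math. J. 53 (2001).

\bibitem[D]{D} V.~Dolgushev, \emph{A formality theorem for Hochschild chains}, Adv. Math. 200 (2006).

\bibitem[DTT]{DTT} V.~Dolgushev, D.~Tamarkin, B.~Tsygan, \emph{Formality theorems for Hochschild complexes and their applications}, Lett. Math. Phys. 90 (2009).

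\bibitem[FK]{FK} D.~Favero, T.~Kelly, \emph{Fractional Calabi--Yau categories from Landau--Ginzburg models}, arXiv:1610.04918.

\bibitem[GH1]{GH1} S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano, N.~Sheridan, \emph{Integrality of mirror maps and arithmetic homological mirror symmetry for Greene--Plesser mirrors}, arXiv:2312.01949.

\bibitem[GH2]{GH2} S.~Ganatra, A.~Hanlon, J.~Hicks, D.~Pomerleano, N.~Sheridan, \emph{Homological mirror symmetry for Batyrev mirror pairs}, arXiv:2406.05272.

\bibitem[GPS]{GPS} S.~Ganatra, T.~Perutz, N.~Sheridan, \emph{Mirror symmetry: from categories to curve counts}, arXiv:1510.03839.

\bibitem[GS]{GS} S.~Ganatra, N.~Sheridan, \emph{The cyclic open--closed map and variations of Hodge structures}, arXiv:2511.04498.

\bibitem[Ge]{Ge} E.~Getzler, \emph{Cartan homotopy formulas and the Gauss--Manin connection in cyclic homology}, Israel Math. Conf. Proc. 7 (1993), 65--78.

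\bibitem[Gi]{Gi} A.~Givental, \emph{Equivariant Gromov--Witten invariants}, Int. Math. Res. Not. (1996), no.~13, 613--663.

\bibitem[Go]{Go} T.~Goodwillie, \emph{Cyclic homology, derivations, and the free loopspace}, Topology 24 (1985).

\bibitem[I]{I} H.~Iritani, \emph{Quantum cohomology and periods}, arXiv:1101.4512.

\bibitem[Kal]{Kal} D.~Kaledin, \emph{Cyclic homology with coefficients}, in Algebra, Arithmetic, and Geometry, vol.~II, Birkh\"auser, 2009.

\bibitem[KO]{KO} N.~Katz, T.~Oda, \emph{On the differentiation of de Rham cohomology classes with respect to parameters}, J. Math. Kyoto Univ. 8 (1968).

\bibitem[Kaw]{Kaw} Y.~Kawamata, \emph{Log crepant birational maps and derived categories}, J. Math. Sci. Univ. Tokyo 12 (2005).

\bibitem[K]{K} M.~Kontsevich, \emph{Deformation quantization of Poisson manifolds}, Lett. Math. Phys. 66 (2003).

\bibitem[KM]{KM} M.~Kontsevich, Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. 164 (1994).

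\bibitem[Sh]{Sh} N.~Sheridan, \emph{Formulae in noncommutative Hodge theory}, arXiv:1510.03795.

\bibitem[SS]{SS} N.~Sheridan, I.~Smith, \emph{Homological mirror symmetry for generalized Greene--Plesser mirrors}, Invent. Math. 224 (2021).

\bibitem[Sho]{Sho} B.~Shoikhet, \emph{A proof of the Tsygan formality conjecture for chains}, Adv. Math. 179 (2003).

\bibitem[T]{T} J.~Tu, \emph{Categorical Saito theory, I: A comparison result}, arXiv:1902.04596.

\bibitem[W]{W} T.~Willwacher, \emph{Formality of cyclic chains}, Int. Math. Res. Not. (2011), no.~17.

\end{thebibliography}

\end{document}
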